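\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Ramanujan Congruences for Partitions with $n^k$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function satisfies infinitely many congruences in arithmetic
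progressions modulo each prime $\ell\ge5$. We consider the same problem for the
coefficients $c_k(n)$ of the non-modular product $\prod(1-q^n)^{-n^k}$, where
$k\ge2$ is even. We prove that all congruences for $c_k(n)$ modulo primes follow
from finitely many: the prime $\ell$ is less than $k(k+5)$, and the step of the
progression can be reduced to a power of $\ell$ dividing $k\ell$. We deduce the
analogue of Subbarao's parity conjecture. For $k=2$ we show that
$c_2(7n+3)\equiv c_2(7n+6)\equiv0\pmod 7$ is the complete list. We also prove
that modulo any prime these products and their twists are algebraically
independent over the field generated by $q$ and the modular forms, which extends
a theorem of Voloch.
\end{abstract}

\section{Introduction and statements of results}\label{sec:intro}

The arithmetic study of the partition function $p(n)$ began with Ramanujan's
congruences
\begin{gather*}
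p(5n+4)\equiv0\pmod5,\qquad p(7n+5)\equiv0\pmod7,\qquad p(11n+6)\equiv0\pmod{11}.
\end{gather*}
Building on work of Kiming and Olsson \cite{KO}, Ahlgren and Boylan \cite{AB}
showed that there are no others of the form $p(\ell n+B)\equiv0\pmod\ell$ with
$\ell$ prime. General progressions behave very differently. Ono \cite{Ono} proved
that every prime $\ell\ge5$ admits infinitely many congruences
$p(An+B)\equiv0\pmod\ell$, in which $A$ involves auxiliary primes. Radu
\cite{Radu} proved that there are none for $\ell=2,3$, and settled Subbarao's
conjecture that $p(n)$ takes both parities infinitely often in every progression.

The generating function of $p(n)$ is the first member of the family
\begin{gather*}
P_k(q)=\sum_{n\ge0}c_k(n)q^n=\prod_{n\ge1}(1-q^n)^{-n^k},\qquad k=0,1,2,\dots.
\end{gather*}
The number $c_k(n)$ counts the partitions of $n$ in which a part of size $m$ has
one of $m^k$ colors. Thus $P_1$ is MacMahon's generating function for plane
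partitions, and
\begin{gather*}
P_2(q)=1+q+5q^2+14q^3+40q^4+101q^5+266q^6+649q^7+\cdots
\end{gather*}
counts the local operators of a free scalar field in four dimensions
\cite{Cardy}. The growth of $c_k(n)$ is given by a theorem of Meinardus
\cite{Meinardus}. Our problem is Ramanujan's: to find all congruences
\begin{gather}\label{eq:cong}
c_k(An+B)\equiv0\pmod\ell\qquad\text{for all }n\ge0,
\end{gather}
where $\ell$ is prime.

The results quoted above depend on the modularity of $P_0$, which fails for
$k\ge1$. There is work in several neighboring directions. Wang \cite{Wang} treats
congruences with $A=\ell$ for modular and mock modular forms of weights $1/2$ and
$3/2$. The papers \cite{HHY,HMOY} treat quotients of Klein forms, and \cite{Chen}
treats plane partitions with a bounded number of rows. Closest to our method is
the work of Ji \cite{Ji}, who rules out congruences for the partial sums of $p(n)$
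by means of a transcendence theorem in characteristic $\ell$. However, we know of
no earlier classification of the congruences \eqref{eq:cong} for any $k\ge1$.

Our first result shows that for even $k\ge2$ the analogue of Ono's theorem fails
completely. We write $v_\ell$ for the $\ell$-adic valuation.

\begin{Theorem}\label{thm:main}
Let $k\ge2$ be even, let $\ell$ be prime, and let $A\ge1$ and $B\ge0$. Suppose
that the sequence $(c_k(An+B))_{n\ge0}$ is eventually periodic modulo $\ell$. Then
\begin{enumerate}
\item[$(a)$] $\ell<k(k+5)$, and $\ell-1$ does not divide $k+2$;
\item[$(b)$] $\ell$ divides $A$, and $c_k(n)\equiv0\pmod\ell$ for every $n\ge0$
that is congruent to $B$ modulo $\gcd\big(A,\ell^{1+v_\ell(k)}\big)$.
\end{enumerate}
In particular, for each such $k$, all congruences \eqref{eq:cong}, for all primes
together, are obtained from finitely many by passing to subprogressions.
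\end{Theorem}

Part (a) always excludes $\ell=2$ and $\ell=3$. We therefore obtain the analogues
of Radu's theorems.

\begin{Corollary}\label{cor:parity}
Let $k\ge2$ be even. Every arithmetic progression contains infinitely many $n$
with $c_k(n)$ even, infinitely many with $c_k(n)$ odd, and infinitely many with
$3\nmid c_k(n)$.
\end{Corollary}

Congruences do occur. If $\ell-1$ divides $k$, then $P_k/P_0$ is congruent modulo
$\ell$ to a series in $q^\ell$, so $c_k(n)$ inherits Ramanujan's congruence when
$\ell\in\{5,7,11\}$. There are also congruences of another kind, as the complete
answer for $k=2$ shows.

\begin{Theorem}\label{thm:two}
For all $n\ge0$ we have
\begin{gather*}
c_2(7n+3)\equiv c_2(7n+6)\equiv0\pmod7.
\end{gather*}
Conversely, if $c_2(An+B)$ is eventually periodic modulo a prime $\ell$, then
$\ell=7$, $7\mid A$, and $B\equiv3$ or $6\pmod7$.
\end{Theorem}

The point of Theorem~\ref{thm:two} is the converse. Modulo $7$, the series $P_2$
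differs from a quotient of level $7$ Klein forms by a power of $q$ and a series in
$q^7$. The two congruences are thus of the type studied in \cite{HHY}, and we do
not claim that their existence is new.

Auxiliary primes in $A$ are ruled out by a transcendence statement. Voloch
\cite{Voloch} proved that $q$ is transcendental over $\overline{\F}_\ell(j(q))$;
see \cite{AT} for another proof. We extend his theorem as follows.

\begin{Theorem}\label{thm:indep}
Let $\ell$ be any prime. In $\overline{\F}_\ell(\!(q)\!)$, the series
\begin{gather*}
q\qquad\text{and}\qquad P_k(\zeta q)\quad
\big(k\ge2\text{ even},\ \zeta\in\overline{\F}_\ell^{\,\times}\big)
\end{gather*}
are algebraically independent over the field generated by the reductions of the
modular forms on the groups $\Gamma_1(N)$ with $\ell\nmid N$.
\end{Theorem}

Our results have two limits. They say nothing about odd $k$, so the case of plane
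partitions remains open. Also, for even $k\ge4$, Theorem~\ref{thm:main} leaves an
explicit finite set of candidates, and we do not determine which of them occur.

The paper is organized as follows. Section~\ref{sec:prelim} recalls what we need
about $\ell$-adic and mod $\ell$ modular forms. In Section~\ref{sec:indep} we show
that the weight action of $t\in\Z_\ell^\times$ in effect replaces $P_k$ by
$P_k^{t^k}$, and we prove Theorem~\ref{thm:indep}. In Section~\ref{sec:modulus} we
use the same action to reduce the step $A$. In Section~\ref{sec:large} we bound
$\ell$ by a computation at supersingular points, which completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the known results that we use. Throughout,
$\ell$ is a prime, $\F=\overline{\F}_\ell$, and $\theta=q\,\frac{d}{dq}$. We write
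$E_w$ for the level one Eisenstein series of weight $w$ with constant term $1$, and
$[x^n]f$ for the coefficient of $x^n$ in $f$. If $f$ has constant term $1$ and
$s\in\Z_\ell$, then $f^s$ is defined by the binomial series. This is compatible
with reduction modulo $\ell$.

For even $k\ge2$ we have
\begin{gather}\label{eq:logder}
\frac{\theta P_k}{P_k}=\sum_{n\ge1}\sigma_{k+1}(n)q^n=G-\rho,\qquad\text{where}\quad
\rho=-\frac{\mathsf B_{k+2}}{2(k+2)},\quad G=\rho E_{k+2},
\end{gather}
and $\mathsf B_{k+2}$ is the Bernoulli number. By Taylor's formula,
\begin{gather}\label{eq:taylor}
\frac{P_k(qe^x)}{P_k(q)}
=\exp\bigg({-\rho x}+\sum_{n\ge0}\theta^nG\,\frac{x^{n+1}}{(n+1)!}\bigg).
\end{gather}

\subsection{Divided congruences}\label{ssec:katz}

Let $\mathcal O$ be the ring of integers of the maximal unramified extension of
$\Q_\ell$, so that $\mathcal O/\ell=\F$. We identify each $\zeta\in\F^\times$ with
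its lift to a root of unity in $\mathcal O$ of order prime to $\ell$.

Let $\cQ$ be the algebra of $q$-series generated by $E_2$ and by the modular forms
of integral weight on the groups $\Gamma_1(N)$, $\ell\nmid N$, with coefficients in
$\mathcal O[1/\ell]$. It is graded by weight, its elements have bounded
denominators, and $\theta$ acts on it and raises weights by $2$. If $\zeta$ has
order $N$, then $G(\zeta q)$ is a form of weight $k+2$ on $\Gamma_1(N^2)$, so it
lies in $\cQ$. For $t\in\Z_\ell^\times$, let $\dia t$ be the automorphism of $\cQ$
that multiplies the part of weight $w$ by $t^w$. Set
\begin{gather*}
\cD=\cQ\cap\mathcal O[\![q]\!].
\end{gather*}

\begin{Theorem}[Katz]\label{thm:katz}
For every $t\in\Z_\ell^\times$ we have $\dia t\cD=\cD$.
\end{Theorem}

For sums of modular forms, this is a standard consequence of the $q$-expansion
principle for generalized $\ell$-adic modular functions; see
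\cite[Section~1]{Katz} and \cite[Section~I.3]{Gouvea}. To allow $E_2$, recall from
\cite[Section~2.1]{Serre} that it is an $\ell$-adic modular form of weight $2$.
That is, it is a uniform limit of level one forms of weights $w_i$ with
$t^{w_i}\to t^2$ for all $t$. One replaces $E_2$ by these forms and passes to the
limit.

The ring $\cD/\ell\cD$ embeds in $\F[\![q]\!]$. Let $\cM\subset\F(\!(q)\!)$ be its
fraction field. It contains the field in Theorem~\ref{thm:indep}. For a Laurent
series $f$ we put
\begin{gather*}
\tau(f)=f\big(q(1+X)\big)=\sum_{i\ge0}X^i\binom{\theta}{i}f.
\end{gather*}
The map $\tau$ is a ring homomorphism. Its fixed elements in $\F(\!(q)\!)$ are the
constants, because $(1+X)^n\ne1$ in $\F[\![X]\!]$ for nonzero $n\in\Z_\ell$. We let
$\dia t$ act on power series in $X$ coefficientwise.

\begin{Lemma}\label{lem:field}
Each $\dia t$ induces an automorphism of $\cM$. For $f\in\cM$ the following hold.
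\begin{enumerate}
\item[$(a)$] $\dia tf=f$ for all $t$ in some open subgroup of $\Z_\ell^\times$.
\item[$(b)$] $\tau(f)\in\cM[\![X]\!]$, and
$\dia t\tau(f)=(\dia tf)\big(q(1+X)^{t^2}\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first statement follows from Theorem~\ref{thm:katz}. By multiplicativity it is
enough to prove (a) and (b) for the reduction of some $f\in\cD$. The finitely many
homogeneous parts of $f$ have bounded denominators, which gives (a). The operators
$\binom\theta i$ preserve both $\cQ$ and $\mathcal O[\![q]\!]$, and
$\dia t\theta=t^2\theta\dia t$. This gives (b).
\end{proof}

\subsection{Modular forms modulo $\ell$}\label{ssec:modl}

In this subsection $\ell\ge5$ and all forms have level one. A form $f$ of weight
$w$ modulo $\ell$ is a unique isobaric polynomial of weight $w$ in $E_4$ and
$E_6$, so it has a value $f(\xi)$ at each $\xi\in\F^2$. Let $H$ and $H'$ be the
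polynomials of $E_{\ell-1}$ and $E_{\ell+1}$. Let
$\widetilde M\subset\F_\ell[\![q]\!]$ be the ring generated by $E_4$ and $E_6$. We
use the following facts from \cite[Theorem~2]{SD}:
\begin{enumerate}
\item[(i)] the relations between $E_4$ and $E_6$ in $\widetilde M$ are generated
by $H-1$;
\item[(ii)] $E_2\equiv E_{\ell+1}\pmod\ell$, so that $\widetilde M$ is stable
under $\theta$;
\item[(iii)] $H$ is squarefree and is coprime to $H'$.
\end{enumerate}

By a \emph{supersingular point} we mean a zero $\xi\ne(0,0)$ of $H$. By (iii), a
nonzero form of weight less than $\ell-1$ cannot vanish at every supersingular
point. The discriminant $\Delta$ vanishes at none of them, since its zeros are the
points $(c^2,c^3)$ and $H(1,1)=1$.

\begin{Lemma}\label{lem:local}
Let $\xi$ be a supersingular point. There is a homomorphism
$\iota\colon\widetilde M\to\F(\!(\pi)\!)$ such that
$\iota(f)=\pi^{-w}\big(f(\xi)+O(\pi)\big)$ for every form $f$ of weight $w$.
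Moreover, $\ord_\pi\iota(E_2)=-(\ell+1)$.
\end{Lemma}

\begin{proof}
The curve $H=0$ is reduced. Its singular locus is therefore finite, and it is
stable under weighted scaling, so $\xi$ is a smooth point. Hence there are
$y_1,y_2\in\F[\![\pi]\!]$, with constant terms given by $\xi$, such that
$H(y_1,y_2)=\pi^{\ell-1}$. By (i) we may set $\iota(E_4)=\pi^{-4}y_1$ and
$\iota(E_6)=\pi^{-6}y_2$. The last claim follows from (ii), since $H'(\xi)\ne0$ by
(iii).
\end{proof}

Finally, we recall how to separate $E_2$ from the derivatives of $G$. Put
$\eps=E_2/12$. By \cite[Section~5.2]{Zagier}, the series
\begin{gather*}
G_n=\sum_{r=0}^n\binom{k+1+n}{n-r}(-\eps)^{n-r}\,\frac{\theta^rG}{r!}
\end{gather*}
is a modular form of weight $k+2+2n$; in the notation used there it is
$\vartheta^{[n]}G/n!$. We have $G_0=G$, and $G_n$ is $\ell$-integral if $\rho$ is
$\ell$-integral and $n<\ell$. The definition is equivalent to
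\begin{gather}\label{eq:kuz}
\sum_{n\ge0}\theta^nG\,\frac{x^n}{n!}=(1-\eps x)^{-k-2}\sum_{n\ge0}G_nz^n,
\qquad\text{where}\quad z=\frac{x}{1-\eps x}.
\end{gather}

\section{Algebraic independence}\label{sec:indep}

In this section we prove Theorem~\ref{thm:indep} over the field $\cM$. The series
$P_k$ does not lie in $\cD$, but the coefficients of $\tau(P_k)/P_k$ do. We begin
by computing the action of $\dia t$ on them.

\subsection{The weight action on $P_k$}

For $t\in\Z_\ell^\times$ we set
\begin{gather*}
\delta_k(t)=\big(t^{k+2}-1\big)\rho.
\end{gather*}
This is the constant term of $\dia t(G-\rho)$, so it lies in $\Z_\ell$ by
Theorem~\ref{thm:katz}.

\begin{Lemma}\label{lem:action}
Let $k\ge2$ be even, $\zeta\in\F^\times$, $s\in\Z_\ell$ and $f=P_k(\zeta q)^s$.
Then $\tau(f)/f\in\cD[\![X]\!]$, and for all $t\in\Z_\ell^\times$ we have
\begin{gather*}
\dia t\,\frac{\tau(f)}{f}
=(1+X)^{s\delta_k(t)}\,\frac{g\big(q(1+X)^{t^2}\big)}{g(q)},
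\qquad\text{where}\quad g=f^{t^k}.
\end{gather*}
\end{Lemma}

\begin{proof}
Put $x=\log(1+X)$ and $L(x)=\sum_{n\ge0}(\theta^nG)(\zeta q)\,x^{n+1}/(n+1)!$. By
\eqref{eq:taylor},
\begin{gather*}
\tau(f)/f=\exp\big({-s\rho x}+sL(x)\big).
\end{gather*}
The coefficients of the right side lie in $\cQ$, and those of the left side lie in
$\mathcal O[\![q]\!]$. Since $(\theta^nG)(\zeta q)$ has weight $k+2(n+1)$, we have
$\dia tL(x)=t^kL(t^2x)$. The formula now follows from
\begin{gather*}
-s\rho x+st^kL\big(t^2x\big)
=s\delta_k(t)x+st^k\big({-\rho t^2x}+L\big(t^2x\big)\big).\qedhere
\end{gather*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}

The first lemma is the familiar argument for the independence of exponentials over
a differential field (cf.\ \cite{Kolchin}), with $\tau$ in place of a derivation.

\begin{Lemma}\label{lem:kolchin}
Let $f_1,\dots,f_r\in\F(\!(q)\!)^\times$ satisfy $\tau(f_i)/f_i\in\cM[\![X]\!]$,
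and suppose that $f_i/f_j\notin\cM$ for $i\ne j$. Then the $f_i$ are linearly
independent over $\cM$.
\end{Lemma}

\begin{proof}
Take a nontrivial relation with the fewest terms. By Lemma~\ref{lem:field}(b) we
may absorb its coefficients into the $f_i$ and write it as $f_1+\dots+f_m=0$, with
$m\ge2$. Applying $\tau$ gives
\begin{gather*}
\sum_{i=2}^m\bigg(\frac{\tau(f_i)}{f_i}-\frac{\tau(f_1)}{f_1}\bigg)f_i=0.
\end{gather*}
The coefficient of each power of $X$ is a shorter relation over $\cM$, so it is
trivial. Thus $\tau$ fixes $f_2/f_1$, which is therefore constant. This is a
contradiction.
\end{proof}

\begin{Lemma}\label{lem:mult}
For fixed even $k\ge2$, the series $P_k(\zeta q)\in\F[\![q]\!]$ with
$\zeta\in\F^\times$ are multiplicatively independent.
\end{Lemma}

\begin{proof}
Suppose that $U=\prod_{\zeta^N=1}P_k(\zeta q)^{m_\zeta}\in\mathcal O[\![q]\!]$ is
congruent to $1$ modulo $\ell$, where $\ell\nmid N$ and $m_\zeta\in\Z$. Then
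$\log U\in\mathcal O[\![q]\!]$. Applying $\theta$ and using \eqref{eq:logder}, we
find
\begin{gather*}
\sigma_{k+1}(n)\sum_\zeta m_\zeta\zeta^n\in n\mathcal O\qquad\text{for all }n\ge1.
\end{gather*}
Fix $n_0\ge1$, and take $n=n_0\ell^r$ with $\ell^r\equiv1\pmod N$ and
$r\to\infty$. The valuation of $\sigma_{k+1}(n)$ does not depend on $r$, so
$\sum_\zeta m_\zeta\zeta^{n_0}=0$ in $\mathcal O$. Since $n_0$ is arbitrary, every
$m_\zeta$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Consider a monomial with integer exponents,
\begin{gather*}
f=q^mU,\qquad U=\prod_kU_k,\qquad U_k=\prod_\zeta P_k(\zeta q)^{m_{k,\zeta}}.
\end{gather*}
By Lemma~\ref{lem:action} we have $\tau(f)/f\in\cM[\![X]\!]$. By
Lemma~\ref{lem:kolchin}, it suffices to show that if $f\in\cM$, then all the
exponents vanish.

Suppose that $f\in\cM$, and let $t$ lie in an open subgroup fixing $f$. Put
\begin{gather*}
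Y=(1+X)^{t^2},\qquad V=\prod_kU_k^{t^k},\qquad
d=\sum_{k,\zeta}m_{k,\zeta}\,\delta_k(t).
\end{gather*}
We compute $\dia t(\tau(f)/f)$ once by Lemma~\ref{lem:field}(b) and once by
Lemma~\ref{lem:action}. This gives
\begin{gather*}
(1+X)^{t^2m}\,\frac{U(qY)}{U(q)}=(1+X)^{m+d}\,\frac{V(qY)}{V(q)}.
\end{gather*}
Setting $q=0$ shows that $t^2m=m+d$. It follows that $V/U$ is unchanged by
$q\mapsto qY$, and so $V=U$. Hence $\prod_kU_k^{t^k-1}=1$ for infinitely many $t$.

The $\Z_\ell$-module $1+q\F[\![q]\!]$ is torsion-free, and the polynomials $t^k-1$
are linearly independent. Therefore every $U_k$ equals $1$, and all $m_{k,\zeta}$
vanish by Lemma~\ref{lem:mult}. Then $d=0$, and taking $t^2\ne1$ gives $m=0$.
\end{proof}

\section{Reduction of the step}\label{sec:modulus}

From now on we fix an even $k\ge2$ and write $P=P_k$, $c(n)=c_k(n)$ and
$\delta=\delta_k$. In this section we prove all of Theorem~\ref{thm:main} except
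the bound on $\ell$. We first remove the part of $A$ that is prime to $\ell$, and
then we lower the power of $\ell$.

For $b\in\Z$ and $a\ge0$, Lucas' theorem shows that on $\Z_\ell$ the polynomial
\begin{gather}\label{eq:indicator}
\varphi_{b,a}(n)=\binom{n-b-1}{\ell^a-1}
\end{gather}
is congruent modulo $\ell$ to the indicator function of $b+\ell^a\Z_\ell$. It is an
integral combination of the polynomials $\binom ni$. So by Lemma~\ref{lem:action},
$\varphi_{b,a}(\theta)f/f$ lies in $\cD$ for every $f=P(\zeta q)^s$.

\subsection{Auxiliary primes}

\begin{Proposition}\label{prop:tame}
Let $A=N\ell^a$ with $\ell\nmid N$. If $c(An+B)$ is eventually periodic modulo
$\ell$, then $c(n)\equiv0\pmod\ell$ for all $n\equiv B\pmod{\ell^a}$.
\end{Proposition}

\begin{proof}
We work in $\F[\![q]\!]$. Let $f$ be the sum of the terms $c(n)q^n$ with
$n\equiv B\pmod{\ell^a}$. By the remark above, $f(\zeta q)=g_\zeta P(\zeta q)$ for
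some $g_\zeta\in\cM$. Hence
\begin{gather*}
\sum_{n\equiv B\ (\mathrm{mod}\ A)}c(n)q^n
=\frac1N\sum_{\zeta^N=1}\zeta^{-B}g_\zeta P(\zeta q).
\end{gather*}
By hypothesis the left side lies in $\F(q)$. In Section~\ref{sec:indep} we showed
that the $P(\zeta q)$ are algebraically independent over $\cM(q)$. So every
$g_\zeta$ is zero, and $f=0$.
\end{proof}

\begin{Remark}
The proof needs only that the left side is algebraic over $\F(q)$. This is the
only place where periodicity is used, so Theorems~\ref{thm:main}
and~\ref{thm:two} hold under that weaker hypothesis.
\end{Remark}

\subsection{Powers of $\ell$}

It is convenient to consider all $\ell$-adic powers of $P$ at once.

\begin{Definition}
For $a\ge0$, let $Z_a$ be the set of pairs $(s,b)\in\Z_\ell^2$ such that
$[q^n]P^s\equiv0\pmod\ell$ for all $n\equiv b\pmod{\ell^a}$.
\end{Definition}

The set $Z_0$ is empty. Since $P^{\ell^a}\equiv P(q^{\ell^a})\pmod\ell$,
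membership in $Z_a$ depends only on $(s,b)$ modulo $\ell^a$.

For modular forms, the fact that a congruence spreads to other residue classes
under multiplication by squares is central to \cite{KO,Radu}. In our setting the
exponent $s$ moves as well.

\begin{Lemma}\label{lem:orbit}
For every $t\in\Z_\ell^\times$, the set $Z_a$ is stable under the linear map
\begin{gather*}
T_t(s,b)=\big(t^ks,\ t^{-2}(b-s\delta(t))\big).
\end{gather*}
\end{Lemma}

\begin{proof}
We may assume that $b\in\Z$. Comparing coefficients of $X^i$ in
Lemma~\ref{lem:action} gives
\begin{gather*}
\dia t\,\frac{\varphi(\theta)P^s}{P^s}
=\frac{\varphi\big(t^2\theta+s\delta(t)\big)P^{t^ks}}{P^{t^ks}}
\end{gather*}
for $\varphi(n)=\binom ni$, and hence for the polynomial \eqref{eq:indicator}. If
$(s,b)\in Z_a$, then the left side is divisible by $\ell$ by
Theorem~\ref{thm:katz}. Thus $[q^n]P^{t^ks}\equiv0\pmod\ell$ whenever
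$t^2n+s\delta(t)\equiv b\pmod{\ell^a}$.
\end{proof}

\begin{Lemma}\label{lem:line}
Let $a\ge1$, and let $x,y\in\Z$ be not both divisible by $\ell$. If
$(1,B)+j\ell^{a-1}(x,y)\in Z_a$ for $j=0,\dots,\ell-1$, then $(1,B)\in Z_{a-1}$.
\end{Lemma}

\begin{proof}
Define $h\in\F_\ell(\!(q)\!)$ by
\begin{gather*}
\sum_{n\equiv B\ (\mathrm{mod}\ \ell^{a-1})}c(n)q^n=q^Bh\big(q^{\ell^{a-1}}\big),
\end{gather*}
and put $g=q^{-y}P^x$. Modulo $\ell$ we have
$P^{1+j\ell^{a-1}x}=P\cdot P(q^{\ell^{a-1}})^{jx}$. So the hypothesis says that
for $0\le j<\ell$, the series $hg^j$ has no term whose exponent is divisible by
$\ell$.

Now $\theta g/g=-y+xq+\cdots$ is nonzero, so $g\notin\F_\ell(\!(q^\ell)\!)$. Hence
$1,g,\dots,g^{\ell-1}$ is a basis of $\F_\ell(\!(q)\!)$ over
$\F_\ell(\!(q^\ell)\!)$. It follows that no multiple of $h$ in $\F_\ell(\!(q)\!)$
has a nonzero constant term. Therefore $h=0$.
\end{proof}

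\begin{Proposition}\label{prop:wild}
Suppose that $(1,B)\in Z_a$, and that $a$ is minimal with this property. Then
$\ell-1$ does not divide $k+2$, and $1\le a\le1+v_\ell(k)$.
\end{Proposition}

\begin{proof}
We have $a\ge1$ because $Z_0$ is empty. Put $\mathbf v=(1,B)$. Let $\ell_*=\ell$
if $\ell$ is odd, and let $\ell_*=4$ if $\ell=2$. We claim that
\begin{gather}\label{eq:claim}
T_t\equiv I\pmod{\ell_*}\qquad\text{implies}\qquad
a\le v_\ell(T_t\mathbf v-\mathbf v),
\end{gather}
where the valuation of a vector is the least valuation of its entries.

If $T\equiv I\pmod{\ell_*}$, then $I+T+\dots+T^{\ell-1}\equiv\ell I\pmod{\ell^2}$.
So replacing $T$ by $T^\ell$ increases $v_\ell(T\mathbf v-\mathbf v)$ by exactly
$1$. If \eqref{eq:claim} failed, some power $T$ of $T_t$ would thus satisfy
$v_\ell(T\mathbf v-\mathbf v)=a-1$. Since $T\equiv I\pmod\ell$, we would have
\begin{gather*}
T^j\mathbf v\equiv\mathbf v+j(T\mathbf v-\mathbf v)\pmod{\ell^a}
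\qquad\text{for all }j\ge0.
\end{gather*}
Lemmas~\ref{lem:orbit} and~\ref{lem:line} would then give $\mathbf v\in Z_{a-1}$,
contrary to minimality. This proves the claim.

Suppose that $\ell-1$ divides $k+2$. By the von Staudt--Clausen theorem,
$v_\ell(\rho)=-v_\ell(\ell_*)-v_\ell(k+2)$. Hence
\begin{gather*}
v_\ell(\delta(t))=v_\ell(t-1)-v_\ell(\ell_*)\qquad\text{for }t\equiv1\pmod{\ell_*}.
\end{gather*}
First take $t=1+\ell_*^2$. Then $T_t\equiv I\pmod{\ell_*}$. The second entry of
$T_t\mathbf v-\mathbf v$ is $-t^{-2}\big((t^2-1)B+\delta(t)\big)$, which has
valuation $v_\ell(\ell_*)$. So $\ell^a$ divides $\ell_*$ by \eqref{eq:claim}. Next
take $t=1+\ell_*$. Then $\delta(t)$ is a unit, and
$T_t(1,b)\equiv(1,b-\delta(t))\pmod{\ell^a}$. By Lemma~\ref{lem:orbit}, $Z_a$
contains $(1,b)$ for every $b$. This is absurd, since $c(0)=1$.

Thus $\ell-1$ does not divide $k+2$, and in particular $\ell$ is odd. If $t$ is a
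primitive root modulo $\ell$, then $t^{k+2}-1$ is a unit, so $\rho\in\Z_\ell$. We
may therefore apply \eqref{eq:claim} with $t=1+\ell$. The first entry gives
$a\le v_\ell(t^k-1)=1+v_\ell(k)$.
\end{proof}

\section{Large primes}\label{sec:large}

In this section we bound $\ell$. After Section~\ref{sec:modulus}, it remains to
prove the following.

\begin{Proposition}\label{prop:large}
If $\ell>k(k+5)$, then every residue class modulo $\ell$ contains some $n$ with
$c(n)\not\equiv0\pmod\ell$.
\end{Proposition}

As in \cite{AB,KO}, we express a congruence by means of $\theta$. We then expand
the resulting identity at a supersingular point and look for a term that cannot
cancel.

Assume that $\ell>k(k+5)$, and that $c(n)\equiv0\pmod\ell$ for all
$n\equiv B\pmod\ell$. Since $\ell-1>k+2$, the number $\rho$ is $\ell$-integral.
Put
\begin{gather*}
\beta=B+\rho\in\F_\ell,\qquad\lambda=\ell-1-k,
\end{gather*}
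and note that $\lambda\ge k^2+4k>(k+1)^2$.

\subsection{Expansion at a supersingular point}

Our assumption says that $(\theta-B)^{\ell-1}P\equiv P\pmod\ell$. Multiply
\eqref{eq:taylor} by $e^{-Bx}$ and take the coefficient of $x^{\ell-1}$. Since
$(\ell-1)!\equiv-1$, we obtain the identity
\begin{gather}\label{eq:basic}
\big[x^{\ell-1}\big]\exp(\Lambda)=-1,\qquad\text{where}\quad
\Lambda=-\beta x+\sum_{n=0}^{\ell-2}\theta^nG\,\frac{x^{n+1}}{(n+1)!}
\in\widetilde M[x]/\big(x^\ell\big).
\end{gather}
Here and below, $\exp(y)$ means $\sum_{j<\ell}y^j/j!$.

Let $\xi$ be a supersingular point. We apply the homomorphism $\iota$ of
Lemma~\ref{lem:local} to \eqref{eq:basic}, and we omit it from the notation. Set
\begin{gather*}
\gamma=\beta\eps^{-1},\qquad\gamma_n=G_n\eps^{-n-1}\quad(0\le n\le\ell-2).
\end{gather*}
By Lemma~\ref{lem:local},
\begin{gather}\label{eq:orders}
\ord_\pi\gamma\ge\ell+1,\qquad\ord_\pi\gamma_n\ge\lambda+n(\ell-1).
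\end{gather}
Equality holds in the first bound if $\beta\ne0$, and in the second if
$G_n(\xi)\ne0$. For $0\le n<\lambda$, define
\begin{gather*}
\Psi_n(u)=\int_0^uy^k(y-1)^n\,dy\in\F_\ell[u].
\end{gather*}
This makes sense because $k+n\le\ell-2$. The polynomial $\Psi_n$ involves only
$u^{k+1},\dots,u^{k+1+n}$, and its leading coefficient is $1/(k+1+n)$.

\begin{Lemma}\label{lem:expansion}
We have
\begin{gather}\label{eq:sum}
\sum_{e\equiv1\ (\mathrm{mod}\ \ell)}[u^e]\,\exp\big(\gamma u^{-1}\big)
\exp\bigg(\sum_{n<\lambda}\gamma_n\Psi_n(u)\bigg)\equiv0\pmod{\pi^{\ell\lambda}},
\end{gather}
where the product is expanded as a Laurent polynomial in $u$.
\end{Lemma}

\begin{proof}
In the ring $\F(\!(\pi)\!)[x]/(x^\ell)$, put $u=(1-\eps x)^{-1}$. This identifies
the ring with $\F(\!(\pi)\!)[u]/(u^\ell-1)$. The elements $u^{-m}=(1-\eps x)^m$
with $0\le m<\ell$ form a basis. Only $u^{1-\ell}=u$ involves $x^{\ell-1}$, and it
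does so with coefficient $\eps^{\ell-1}$. So \eqref{eq:basic} says that the
coefficient of $u$ in $\exp(\Lambda)$ is $-\eps^{1-\ell}$. This has order
$\ell^2-1\ge\ell\lambda$.

We have $x=(1-u^{-1})/\eps$, $z=(u-1)/\eps$ and $du/dx=\eps u^2$. Integrating
\eqref{eq:kuz} therefore gives
\begin{gather*}
\Lambda=\gamma\big(u^{-1}-1\big)+\sum_{n=0}^{\ell-2}\gamma_nI_n(u),
\end{gather*}
where $I_n\in\F_\ell[u]/(u^\ell-1)$ is determined by $I_n(1)=0$ and
$I_n'\equiv u^k(u-1)^n\pmod{(u-1)^{\ell-1}}$. For $n<\lambda$ we have
$I_n=\Psi_n(u)-\Psi_n(1)$. For $n\ge\lambda$ we have
$\ord_\pi\gamma_n\ge\ell\lambda$ by \eqref{eq:orders}.

All of $\gamma$ and the $\gamma_n$ are divisible by $\pi^\lambda$. Modulo
$\pi^{\ell\lambda}$, the ideal $(\pi^\lambda)$ has $\ell$-th power zero, so on this
ideal $\exp$ turns sums into products. Hence $\exp(\Lambda)$ is congruent to the
product in \eqref{eq:sum} times a unit of $\F[\![\pi]\!]$. Taking the coefficient
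of $u$ modulo $u^\ell-1$ proves the lemma.
\end{proof}

The left side of \eqref{eq:sum} is an $\F_\ell$-linear combination of terms
$\gamma^m\gamma_{n_1}\cdots\gamma_{n_j}$. Each is attached to an exponent
\begin{gather}\label{eq:exponent}
e=-m+j(k+1)+d_1+\dots+d_j\equiv1\pmod\ell,\qquad0\le d_r\le n_r.
\end{gather}
Write $N=n_1+\dots+n_j$. By \eqref{eq:orders}, the order of such a term is at
least
\begin{gather}\label{eq:bound}
m(\ell+1)+j\lambda+N(\ell-1)\ \ge\ \frac{e\lambda}{k+1}.
\end{gather}

\subsection{The dominant term}

\begin{Lemma}\label{lem:beta}
We have $\beta=0$.
\end{Lemma}

\begin{proof}
Suppose that $\beta\ne0$. The form $G$ is nonzero modulo $\ell$ and has weight less
than $\ell-1$, so we may choose $\xi$ with $G(\xi)\ne0$. The term with $m=k$,
$j=1$ and $n_1=0$ has $e=1$ and equals $\gamma^k\gamma_0/(k+1)!$. Its order is
exactly
\begin{gather*}
k(\ell+1)+\lambda=(k+1)\ell-1<\ell\lambda.
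\end{gather*}
We check with \eqref{eq:bound} that all other terms have larger order. If $e=1$,
then $j\ge1$ and $m\ge k$ by \eqref{eq:exponent}, so the left side of
\eqref{eq:bound} is larger unless $(m,j,N)=(k,1,0)$. If $e\le1-\ell$, then
$m\ge\ell-1$, and the order is at least $\ell^2-1$. If $e\ge\ell+1$, the order is
at least $(\ell+1)\lambda/(k+1)>(k+1)(\ell+1)$. This contradicts
Lemma~\ref{lem:expansion}.
\end{proof}

Since $c(0)=1$, we have $B\not\equiv0\pmod\ell$. So Lemma~\ref{lem:beta} shows that
$\rho\not\equiv0\pmod\ell$. Write
\begin{gather*}
\ell+1=J(k+1)+i,\qquad0\le i\le k,
\end{gather*}
and note that $k<J<\ell$. We define a form modulo $\ell$ of weight $J(k+2)+2i$ by
\begin{gather*}
S=\big[z^i\big]\bigg(\sum_{n=0}^k\frac{G_n}{k+1+n}\,z^n\bigg)^J.
\end{gather*}

\begin{Lemma}\label{lem:vanish}
The form $S$ vanishes at every supersingular point $\xi$.
\end{Lemma}

\begin{proof}
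Since $\gamma=0$, only terms with $m=0$ occur in \eqref{eq:sum}. They all have
$e\ge\ell+1$ by \eqref{eq:exponent}. Put $\nu=J\lambda+i(\ell-1)$. From
$(k+1)(\ell-1)-\lambda=k\ell$ and $ik<\lambda$ we get
\begin{gather*}
(k+1)\nu=(\ell+1)\lambda+ik\ell<(2\ell+1)\lambda.
\end{gather*}
So $\nu<\ell\lambda$, and by \eqref{eq:bound} the terms with $e\ge2\ell+1$ have
order greater than $\nu$.

A term with $e=\ell+1$ has $j\le J$ and $N\ge i+(J-j)(k+1)$. Its order is
therefore at least $\nu+(J-j)k\ell$, and it exceeds $\nu$ unless $j=J$ and $N=i$.
In that case $d_r=n_r$ for all $r$, so only the leading coefficients of the
$\Psi_n$ contribute. These terms add up to $\eps^{-J-i}S/J!$. By
Lemma~\ref{lem:local}, this has order exactly $\nu$ if $S(\xi)\ne0$.
Lemma~\ref{lem:expansion} therefore forces $S(\xi)=0$.
\end{proof}

\begin{Lemma}\label{lem:cusp}
If $i\ge1$, then $S=Cq+O(q^2)$ for some $C\in\F_\ell^\times$.
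\end{Lemma}

\begin{proof}
We work in $\widetilde M[\![x]\!]=\widetilde M[\![z]\!]$. Since
$x^k(1-\eps x)^{-k-2}\,dx=z^k\,dz$ and $2k+1<\ell$, formula \eqref{eq:kuz} gives
\begin{gather*}
\Phi:=\sum_{n=0}^k\frac{\theta^nG}{n!\,(k+1+n)}\,x^{k+1+n}
\equiv\sum_{n=0}^k\frac{G_n}{k+1+n}\,z^{k+1+n}\pmod{z^{2k+2}}.
\end{gather*}
Hence $S=[z^{\ell+1}]\Phi^J$. For $2\le m\le\ell$ we have
$[x^{\ell+1}]z^m=\binom{\ell}{m-1}\eps^{\ell+1-m}=0$. As $z^2$ divides $\Phi^J$, it
follows that
\begin{gather*}
S=\big[x^{\ell+1}\big]\Phi^J
=\big[x^i\big]\bigg(\sum_{n=0}^k\frac{\theta^nG}{n!\,(k+1+n)}\,x^n\bigg)^J.
\end{gather*}
Now $G=\rho+O(q)$, and $\theta^nG=q+O(q^2)$ for $n\ge1$. Thus $S=Cq+O(q^2)$ with
\begin{gather*}
C=\frac{J}{i!\,(k+1+i)}\bigg(\frac{\rho}{k+1}\bigg)^{J-1}\ne0.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
If $i=0$, then $S$ is a nonzero multiple of $G^J$. By Lemma~\ref{lem:vanish}, $G$
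vanishes at every supersingular point. This is impossible, since $k+2<\ell-1$.

Suppose that $i\ge1$. Each monomial in the definition of $S$ contains at least
$J-i$ factors $G_0=G$. So $S=G^{J-i}R$ for a form $R$ of weight $(k+4)i$. By
Lemma~\ref{lem:cusp}, $R$ is a nonzero cusp form modulo $\ell$. By
Lemma~\ref{lem:vanish}, the nonzero form $GR/\Delta$ vanishes at every
supersingular point. But its weight is
\begin{gather*}
(k+4)i+k-10\le k(k+5)-10<\ell-1,
\end{gather*}
which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tame} we have $(1,B)\in Z_{v_\ell(A)}$.
Proposition~\ref{prop:wild} then shows that $\ell-1\nmid k+2$, and that
$(1,B)\in Z_a$ for some $a$ with $1\le a\le\min\{v_\ell(A),1+v_\ell(k)\}$. This
proves (b). If $\ell>k(k+5)$, then $a=1$, which contradicts
Proposition~\ref{prop:large}. Since $k(k+5)$ is not prime, (a) follows.
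\end{proof}

\section{The case $k=2$}\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. Here $\rho=1/240$ and
$G=E_4/240$.

\subsection{The congruences modulo $7$}

We work modulo $7$ and write $Q=E_4$. Then $E_6=1$, $E_2=E_8=Q^2$ and $\rho=4$.
Ramanujan's formula $\theta E_4=(E_2E_4-E_6)/3$ becomes $\theta Q=5Q^3+2$. By
\eqref{eq:logder} we have $(\theta+4)^nP=f_n(Q)P$, where $f_0=1$ and
\begin{gather*}
f_{n+1}=\big(5Q^3+2\big)f_n'+4Qf_n.
\end{gather*}
This recursion gives
\begin{align*}
f_1&=4Q,\\
f_2&=6Q^3+2Q^2+1,\\
f_3&=6Q^5+2Q^4+Q^3+Q^2+5Q,\\
f_4&=3Q^7+Q^6+2Q^5+4Q^4+3Q^3+5Q^2+4Q+3,\\
f_5&=5Q^7+4Q^6+3Q^5+5Q^4+2Q^3+6Q^2+4Q+1.
\end{align*}
Hence $f_5+3f_4+2f_3+6f_2+4f_1+5f_0=0$. In other words,
$\varphi(n+4)\,c_2(n)\equiv0\pmod7$ for all $n$, where
\begin{gather*}
\varphi(x)=x^5+3x^4+2x^3+6x^2+4x+5.
\end{gather*}
Since $\varphi(0)\equiv5$ and $\varphi(3)\equiv2$, we conclude that $7\mid c_2(n)$
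for $n\equiv3,6\pmod7$.

\subsection{Completeness of the list}

By Theorem~\ref{thm:main}, we need only consider the congruences
$c_2(\ell n+B)\equiv0\pmod\ell$ with $\ell\in\{7,11,13\}$ and $0\le B<\ell$. The
recursion $nc_2(n)=\sum_{j=1}^n\sigma_3(j)c_2(n-j)$ gives
Table~\ref{tbl:values}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccccccccc}
$n$&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$c_2(n)$&1&1&5&14&40&101&266&649&1593&3765&8813&20168&45649\\
mod $7$&1&1&5&0&5&3&0&&&&&&\\
mod $11$&1&1&5&3&7&2&2&0&9&3&2&&\\
mod $13$&1&1&5&1&1&10&6&12&7&8&12&5&6
\end{tabular}
\caption{The first values of $c_2(n)$.}\label{tbl:values}
\end{table}

Apart from the two congruences just proved, the table leaves only
$(\ell,B)=(11,7)$. Since $\delta(5)=13/5$, we have
\begin{gather*}
T_5(1,7)=(25,\,22/125)\equiv(25,0)\pmod{11}.
\end{gather*}
But $P^{25}$ has constant term $1$, so $(25,0)\notin Z_1$. By
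Lemma~\ref{lem:orbit}, $(1,7)\notin Z_1$. This completes the proof of
Theorem~\ref{thm:two}.

We end with the case that we have not settled. For odd $k$, the logarithmic
derivative of $P_k$ is not a modular form plus a constant, and
Theorem~\ref{thm:katz} does not apply. Are the twists $P_1(\zeta q)$ of MacMahon's
function algebraically independent modulo every prime? Does the number of plane
partitions satisfy any congruence of the form \eqref{eq:cong}?

\end{document}
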